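\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

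\begin{document}
\title{On the algebraic functional equation for fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
We show that the fine Selmer group of an elliptic curve over a $\Zp$-extension need not satisfy the algebraic functional equation, even at the level of characteristic ideals. We also identify a canonical submodule of its dual which does satisfy the equation, for every abelian variety and every multiple $\Zp$-extension. The case of the cyclotomic $\Zp$-extension remains open for the full fine Selmer group.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$. Let $E$ be an elliptic curve over a number field $F$, and let $F_\infty/F$ be a $\Zp$-extension with Galois group $\Ga$. The Selmer groups which occur in Iwasawa main conjectures are symmetric under the involution $\iota:\gamma\mapsto\gamma^{-1}$ of $\Zp[[\Ga]]$. This property is called the algebraic functional equation. At ordinary primes it goes back to Mazur \cite{Maz} and Greenberg \cite{Gr}, and at supersingular primes Kim \cite{Kim} proved it for the plus and minus Selmer groups. It is not special to the cyclotomic tower: see Lai--Longhi--Tan--Trihan \cite{LLTT} for abelian varieties over $\Zp^d$-extensions, and Hao--Lim \cite{HL} for big Galois representations. In each case one uses that the local conditions on the two sides are exact annihilators of one another.

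The fine Selmer group, studied by Coates--Sujatha \cite{CS} and Wuthrich \cite{Wu}, is defined by the zero local condition, so these arguments do not apply to it. There are nevertheless reasons to ask whether it has the same symmetry. Over $\Q^{\cyc}$, a formula proposed by Greenberg (see \cite{KP}) makes its characteristic ideal a product of cyclotomic polynomials, and such a product is $\iota$-invariant. Hatley--Kundu--Lei--Ray \cite{HKLR} studied the question for modular forms over $\Q^{\cyc}$ by means of control theorems. For the Mordell--Weil part of the fine Selmer group over a general $\Zp$-extension, see Lim \cite{Lim}. We know of no earlier proof or counterexample for elliptic curves over general $\Zp$-extensions.

In this paper we answer the question for general $\Zp$-extensions, in the negative. We exhibit an elliptic curve over $\Q(\sqrt{-2})$ and a $\Z_3$-extension over which the fine Selmer group is a single copy of $\Q_3/\Z_3$, with $\Ga$ acting through a character of infinite order. We also show what survives of the functional equation. The dual fine Selmer group has a canonical submodule carrying a perfect pairing, in the spirit of the generalized Cassels--Tate pairings of Flach \cite{Fl} and Nekov\'a\v{r} \cite[Chapter 10]{Ne}. This part is a short deduction from Nekov\'a\v{r}'s duality theorem, and it needs no hypothesis on the reduction type or on cotorsionness.

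The counterexample rests on the relation between fine Selmer groups and class groups found in \cite{CS}. The behaviour under duality of unramified Iwasawa modules over the $\Zp^2$-extension of an imaginary quadratic field was studied in \cite{BCG}. Our observation is that a $\Zp$-rational zero of a Kubota--Leopoldt $p$-adic $L$-function singles out a $\Zp$-extension along which that zero enters the characteristic ideal of a CM elliptic curve. Complex conjugation then excludes the mirror image of the zero.

We stress the limits of the result. Our examples have $p=3$ and complex multiplication, and the $\Z_3$-extensions in them are not cyclotomic. We do not decide the cyclotomic case considered in \cite{HKLR}.

Section \ref{sec:ur} computes the unramified Iwasawa modules that we need. Section \ref{sec:fine} recalls the fine Selmer group and states the main result, Theorem \ref{main}. The proof occupies Section \ref{sec:proof}.

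\section{Unramified Iwasawa modules}\label{sec:ur}

Pontryagin duals, written $(\ )^\vee$, carry the contragredient Galois action. For a character $\nu$ with values in $\Zp^\times$, we write $\langle\nu\rangle$ for its projection to $1+p\Zp$, and $W_\nu$ for $\Qp/\Zp$ with Galois action $\nu$. The cyclotomic character is denoted by $\kappa$. We write $H^1_\ur$ for the group of classes which vanish on every inertia group. For a quadratic character $\epsilon$ of $G_M$, put
\[ \X_\epsilon(M)=H^1_\ur(M,W_\epsilon)^\vee. \]
This is the $\epsilon$-part of the Galois group of the maximal unramified abelian pro-$p$ extension of the quadratic extension of $M$ cut out by $\epsilon$.

\begin{lemma}\label{control}
Let $L/k$ be an abelian pro-$p$ extension of a number field. Let $\epsilon$ be a nontrivial quadratic character of $G_k$ which is nontrivial on the decomposition group of every prime that ramifies in $L/k$. Let $\nu:G_k\to\Zp^\times$ be congruent to $\epsilon$ modulo $p$. Then for $k\subseteq M\subseteq L$, restriction gives an isomorphism
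\[ H^1_\ur(M,W_\nu)\cong H^1_\ur(L,W_\nu)^{\Gal(L/M)}. \]
Moreover, these classes are locally trivial above the primes that ramify in $L/k$. In particular, $\X_\epsilon(L)_{\Gal(L/M)}\cong\X_\epsilon(M)$.
\end{lemma}

\begin{proof}
Since $p$ is odd, $\epsilon$ stays nontrivial over $L$. Hence $H^0(L,W_\nu)=0$ and $H^1(M,W_\nu)\cong H^1(L,W_\nu)^{\Gal(L/M)}$. At a prime unramified in $L/k$, the inertia groups of $M$ and $L$ agree.

Let $w$ lie above a ramified prime. Then $H^0(L_w,W_\nu)=0$, so restriction from $M_w$ to $L_w$ is injective on $H^1$. It remains to see that unramified classes over $M_w$ are trivial, for every $M$ including $M=L$. Let $I$ be the inertia group of $M_w$. If $\epsilon$ is ramified at $w$, then $W_\nu^I=0$. Otherwise, the prime-to-$p$ part of $G_{M_w}/I$ acts on $W_\nu^I$ through the nontrivial character $\epsilon$. In both cases $H^1(G_{M_w}/I,W_\nu^I)=0$.
\end{proof}

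For the rest of this section, let $p=3$ and $K=\Q(\sqrt{-2})$. The prime $3$ splits in $K$. Let $\Kt$ be the $\Z_3^2$-extension of $K$ and put $\Gt=\Gal(\Kt/K)$. Complex conjugation $c$ acts on $\Gt$. We choose topological generators $\gamma,\sigma$ with
\[ c(\gamma)=\gamma,\qquad c(\sigma)=\sigma^{-1},\qquad \langle\kappa\rangle(\gamma)=4. \]
The fixed field of $\sigma$ is $K^{\cyc}$.

Let $\phi$ and $\theta$ be the quadratic characters of $\Q(\sqrt{29})$ and $\Q(\sqrt{-87})$. Their product is congruent to $\kappa$ modulo $3$. The prime $3$ is inert in the first field and ramified in the second. Thus Lemma \ref{control} applies to $\Kt/K$ for both characters.

\begin{proposition}\label{modules}
The following statements hold.
\begin{enumerate}
\item[$(a)$] $\X_\phi(K)=0$ and $\X_\theta(K)\cong\Z/3$.
\item[$(b)$] $\X_\theta(K^{\cyc})\cong\Z_3$, and $\gamma$ acts on it by an element $u\equiv4\pmod 9$.
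\item[$(c)$] $\X_\theta(\Kt)$ is a cyclic $\Z_3[[\Gt]]$-module, and it is annihilated by an element
\[ g\equiv\gamma-u \pmod{(\sigma-1)^2}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Decompose under $\Gal(K/\Q)$. Then $\X_\phi(K)$ is the sum of the $3$-class groups of $\Q(\sqrt{29})$ and $\Q(\sqrt{-58})$, and these fields have class numbers $1$ and $2$. Likewise $\X_\theta(K)$ is the sum of the $3$-class groups of $\Q(\sqrt{-87})$ and $\Q(\sqrt{174})$. The first field has class number $6$. The second has class number prime to $3$, by Scholz's reflection theorem \cite[Theorem 10.10]{Wa} applied to $\Q(\sqrt{-58})$.

$(b)$ By $(a)$, Lemma \ref{control} and Nakayama's lemma, $\X:=\X_\theta(K^{\cyc})$ is cyclic over the local ring $\Z_3[[T]]$, where $T=\gamma-1$. It is therefore indecomposable. It has $\X_\theta(\Q^{\cyc})$ as a direct summand, and this summand is nonzero by Lemma \ref{control}. So the two modules are equal.

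By the main conjecture, proved by Mazur--Wiles \cite{MW}, the characteristic ideal of $\X_\theta(\Q^{\cyc})$ is generated by the series $f\in\Z_3[[T]]$ satisfying $f(4^s-1)=L_3(s,\phi)$. The interpolation formula \cite[Theorem 5.11]{Wa} gives
\[ f(0)=L(0,\theta)=6,\qquad f(-3/4)=\big(1-3\phi(3)\big)L(-1,\phi)=-24. \]
Here $\phi(3)=-1$, and $L(-1,\phi)=-6$ because $\zeta_{\Q(\sqrt{29})}(-1)=1/2$.

Write $f=6+aT+\cdots$. Then $6-3a/4\equiv-24\pmod 9$, whence $a\equiv1\pmod3$. So $f$ is a unit multiple of $T-T_0$, where $T_0\in3\Z_3$ and $6+T_0\equiv0\pmod9$. Put $u=1+T_0$, so that $u\equiv4\pmod 9$.

Being cyclic, $\X$ surjects onto $\Z_3[[T]]/(T-T_0)$. Let $N$ be the kernel. Multiplication by $T$ is injective on the target, and both source and target have order $3$ modulo $T$. Hence $N/TN=0$, and so $N=0$.

$(c)$ As before, $\X_\theta(\Kt)\cong\Z_3[[\Gt]]/\mathfrak a$ for some ideal $\mathfrak a$. By $(b)$ and Lemma \ref{control}, $\mathfrak a$ contains an element $g_0=\gamma-u+(\sigma-1)b$. Since $\Kt(\sqrt{-87})$ is Galois over $\Q$, the annihilator $\mathfrak a$ is stable under $c$. We have $c(b)\equiv b$ modulo $\sigma-1$, and $\sigma+\sigma^{-1}-2$ is divisible by $(\sigma-1)^2$. So $g=\frac12\big(g_0+c(g_0)\big)$ has the required form.
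\end{proof}

\section{Fine Selmer groups}\label{sec:fine}

Let $p$ again be any odd prime. Let $A$ be an abelian variety over a number field $F$, with dual $A^t$. Fix a finite set $S$ of finite primes of $F$ containing those above $p$ and those of bad reduction. Let $F_S$ be the maximal extension of $F$ unramified outside $S$ and the infinite places. For $F\subseteq L\subseteq F_S$, write $G_S(L)=\Gal(F_S/L)$.

\begin{defn}
For $L/F$ finite, the fine Selmer group is
\[ R(A/L)=\ker\Big(H^1(G_S(L),A[p^\infty])\lra\bigoplus_{w\mid S}H^1(L_w,A[p^\infty])\Big). \]
For $L/F$ infinite, we take the direct limit over the finite subextensions. We put $Y(A/L)=R(A/L)^\vee$.
\end{defn}

Everything below holds for every choice of $S$. Let $F_\infty/F$ be a $\Zp^d$-extension with group $\Ga$, and put $\La=\Zp[[\Ga]]$. We denote by $M^\iota$ the twist of a $\La$-module $M$ by $\iota$, and we write $\sim$ for pseudo-isomorphism of torsion modules. The algebraic functional equation for the fine Selmer group would be an affirmative answer to the following question.

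\begin{question}\label{question}
Suppose that $Y(A/F_\infty)$ and $Y(A^t/F_\infty)$ are torsion over $\La$. Is $Y(A/F_\infty)\sim Y(A^t/F_\infty)^\iota$? Do the two modules at least have the same characteristic ideal?
\end{question}

\begin{defn}
Put $X(A/F_\infty)=H^1(G_S(F_\infty),A[p^\infty])^\vee$. We write $Y_0(A/F_\infty)$ for the image of its $\La$-torsion submodule under the natural surjection $X(A/F_\infty)\to Y(A/F_\infty)$.
\end{defn}

Our counterexample is the following curve over $K=\Q(\sqrt{-2})$:
\begin{equation}\label{curve}
 E:\quad 29x_0\,y^2=x^3+4x^2+2x,\qquad x_0=\frac{-2+\sqrt{-2}}{3}.
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item[$(a)$] For every $A$, every odd $p$ and every $\Zp^d$-extension $F_\infty/F$, we have
\[ Y_0(A/F_\infty)\sim Y_0(A^t/F_\infty)^\iota. \]
\item[$(b)$] Let $p=3$ and let $E$ be the curve \eqref{curve}. There are a $\Z_3$-extension $K_\infty/K$ and an isomorphism $\chi:\Gal(K_\infty/K)\to1+3\Z_3$ such that
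\[ Y(E/K_\infty)\cong\Z_3(\chi^{-1}). \]
In particular, $Y(E/K_\infty)$ is torsion and its characteristic ideal is not $\iota$-invariant. Both parts of Question \ref{question} therefore have a negative answer.
\item[$(c)$] There are infinitely many cyclic cubic extensions $F/K$ such that $Y(E/FK_\infty)$ is finitely generated over $\Z_3$ and its characteristic ideal over $\Z_3[[\Gal(FK_\infty/F)]]$ is not $\iota$-invariant.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The pairing}

For an abelian variety $B\in\{A,A^t\}$, let $\T_B=T_pB\otimes_{\Zp}\La$, where $G_S(F)$ acts on $\La$ through the inverse of the tautological character. Write $\RG(\T_B)$ for its continuous $G_S(F)$-cohomology. The cohomology with compact support sits in an exact triangle
\[ \RG_c(\T_B)\xrightarrow{\ j\ }\RG(\T_B)\lra\bigoplus_{v\in S}\RG(F_v,\T_B). \]
All three are perfect complexes of $\La$-modules. The Weil pairing identifies $\Hom_\La(\T_{A^t},\La)(1)$ with $\T_A^\iota$. We use two forms of Poitou--Tate duality.

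\begin{proposition}[Nekov\'a\v{r}]\label{duality}
\begin{enumerate}
\item[$(i)$] There is an isomorphism $H^2_c(\T_{A^t})\cong X(A/F_\infty)$. Under it, the map $\bigoplus_{v\in S}H^1(F_v,\T_{A^t})\to H^2_c(\T_{A^t})$ is dual to localization.
\item[$(ii)$] The cup products
\[ \RG_c(\T_{A^t})\otimes^{\mathbf L}_\La\RG(\T_A^\iota)\to\La[-3],\qquad
   \RG(\T_{A^t})\otimes^{\mathbf L}_\La\RG_c(\T_A^\iota)\to\La[-3] \]
are perfect. They induce the same pairing on $\RG_c(\T_{A^t})\otimes^{\mathbf L}_\La\RG_c(\T_A^\iota)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[\S\S5.3, 5.4 and 6.3]{Ne}, together with Shapiro's lemma \cite[\S8.4]{Ne}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(a)$]
By $(i)$ and the exact triangle, $Y(A/F_\infty)$ is the image of $H^2_c(\T_{A^t})$ under $j$. Hence
\[ Y_0(A/F_\infty)=j\big(H^2_c(\T_{A^t})_\tor\big),\qquad
   Y_0(A^t/F_\infty)^\iota=j\big(H^2_c(\T_A^\iota)_\tor\big). \]

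Let $\q$ be a height one prime of $\La$. Put $O=\La_\q$ and $D=\mathrm{Frac}(O)/O$. For a perfect complex $C$ over the discrete valuation ring $O$, the universal coefficient theorem gives a natural isomorphism
\[ H^2\big(\mathbf R\!\Hom(C,O)[-3]\big)_\tor\cong\mathrm{Ext}^1_O(H^2(C),O)\cong\Hom_O\big(H^2(C)_\tor,D\big). \]
So $(ii)$ yields perfect pairings
\[ H^2_c(\T_{A^t})_{\q,\tor}\times H^2(\T_A^\iota)_{\q,\tor}\to D,\qquad
   H^2(\T_{A^t})_{\q,\tor}\times H^2_c(\T_A^\iota)_{\q,\tor}\to D, \]
which satisfy $\langle x,jy\rangle=\langle jx,y\rangle$.

Consider this common value as a pairing of $x\in H^2_c(\T_{A^t})_{\q,\tor}$ with $y\in H^2_c(\T_A^\iota)_{\q,\tor}$. By perfectness, its kernel on each side is the kernel of $j$. It therefore induces a perfect pairing
\[ Y_0(A/F_\infty)_\q\times\big(Y_0(A^t/F_\infty)^\iota\big)_\q\lra D. \]
An $O$-module of finite length is isomorphic to its $D$-dual. So the two torsion $\La$-modules are isomorphic at every height one prime, and they are pseudo-isomorphic by the structure theorem.
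\end{proof}

\subsection{The curve and the $\Z_3$-extension}

From now on $p=3$, and we use the notation of Section \ref{sec:ur}.

\begin{lemma}\label{tate}
We have $E[3^\infty]=W_\psi\oplus W_{\psi'}$ for characters $\psi,\psi':G_K\to\Z_3^\times$ with $\psi\equiv\theta$ and $\psi'\equiv\phi$ modulo $3$. The characters $\langle\psi\rangle$ and $\langle\psi'\rangle$ factor through $\Gt$, and $\langle\psi\rangle(\gamma)=-2$.
\end{lemma}

\begin{proof}
The $j$-invariant of $E$ is $8000$, so $E$ has complex multiplication by $\Z[\sqrt{-2}]$, defined over $K$. Since $3=\mathfrak p\bar{\mathfrak p}$ splits, $T_3E$ is a sum of two characters whose product is $\kappa$.

The $3$-division polynomial of $y^2=x^3+4x^2+2x$ is $(3x^2+4x+2)(x^2+4x-2)$, and $x_0$ is a root of the first factor. Thus $x_0^3+4x_0^2+2x_0=-2x_0^3$. It follows that
\[ \big(x_0,\ x_0\sqrt{-2}/\sqrt{29}\big) \]
is a point of order $3$ on $E$, and $G_K$ acts on it through $\phi$. So one of the two characters reduces to $\phi$, and the other reduces to $\theta$. Name them $\psi'$ and $\psi$, and label the primes so that $\psi$ gives the action on $E[\mathfrak p^\infty]$.

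Every continuous character $G_K\to1+3\Z_3$ factors through $\Gt$. Since $E$ has potentially good reduction, inertia at $\bar{\mathfrak p}$ acts on $E[\mathfrak p^\infty]$ through a finite group. Hence $\langle\psi\rangle$ is unramified at $\bar{\mathfrak p}$, and similarly $\langle\psi'\rangle$ is unramified at $\mathfrak p$. The characters $\langle\psi\rangle\circ c$ and $\langle\psi'\rangle$ are then both trivial on inertia at $\mathfrak p$, and both equal to $\langle\kappa\rangle$ on inertia at $\bar{\mathfrak p}$. Their ratio is everywhere unramified with torsion-free image, so it is trivial. Evaluating at $\gamma$ gives $\langle\psi\rangle(\gamma)^2=4$. The square root of $4$ in $1+3\Z_3$ is $-2$.
\end{proof}

Let $u$ be as in Proposition \ref{modules}, and write $u=4^{s}$ with $s\in\Z_3^\times$. Define
\[ \alpha=\theta\langle\kappa\rangle^{s},\qquad \chi=\psi\alpha^{-1}:\Gt\lra1+3\Z_3. \]
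Then
\begin{equation}\label{chi}
\chi(\gamma)=-2/u\equiv4\pmod9,
\end{equation}
so $\chi(\gamma)$ generates $1+3\Z_3$. Let $K_\infty$ be the fixed field of $\ker\chi$. It is a $\Z_3$-extension of $K$, and $\Ga=\Gal(K_\infty/K)$ is generated by the image of $\gamma$.

\begin{lemma}\label{lower}
The group $R(E/K_\infty)$ contains a $\Ga$-submodule isomorphic to $W_\chi$.
\end{lemma}

\begin{proof}
By Proposition \ref{modules}$(b)$, the group $\Gal(K^{\cyc}/K)$ acts on $\X_\theta(K^{\cyc})$ through $\langle\alpha\rangle$. Hence Lemma \ref{control} gives
\[ H^1_\ur(K,W_\alpha)\cong\Hom_{\Gal(K^{\cyc}/K)}\big(\X_\theta(K^{\cyc}),W_{\langle\alpha\rangle}\big)\cong\Q_3/\Z_3. \]

These classes are locally trivial at every prime $v$. For $v\mid3$ this is part of Lemma \ref{control}. If $v\nmid3$ and $\theta$ is ramified at $v$, then $W_\alpha$ has no inertia invariants. For the remaining $v$, we have $\alpha(\mathrm{Frob}_v)=\pm\langle Nv\rangle^s\neq1$, so $\mathrm{Frob}_v-1$ is surjective on $W_\alpha$.

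Restriction to $K_\infty$ is injective, since $H^0(K_\infty,W_\alpha)=0$, and its image is fixed by $\Ga$. As $\psi=\alpha\chi$, we have $H^1(K_\infty,W_\psi)=H^1(K_\infty,W_\alpha)\otimes\chi$. The lemma follows.
\end{proof}

\subsection{Finishing the proof}

Let $\ell\equiv1\pmod3$ be a prime which splits in $K$ and is inert in $\Q(\sqrt{29})$. There are infinitely many such primes. Let $k_\ell$ be the cubic subfield of $\Q(\mu_\ell)$, and put $K'=\Kt k_\ell$. Then
\[ \Ga':=\Gal(K'/K)=\Gt\times\langle\tau\rangle, \]
where $\tau$ has order $3$ and generates the inertia groups above $\ell$. Since $\phi(\ell)=\theta(\ell)=-1$, Lemma \ref{control} applies to $K'/K$ for both characters.

By Proposition \ref{modules} and Nakayama's lemma, $\X_\phi(K')=0$ and $\X':=\X_\theta(K')$ is cyclic over $\Z_3[[\Ga']]$. Moreover $\X'/(\tau-1)\X'=\X_\theta(\Kt)$, so $\X'$ is annihilated by an element
\[ g'=g+(\tau-1)b,\qquad b\in\Z_3[[\Ga']]. \]

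\begin{lemma}\label{upper}
Let $L$ be a finite extension of $K_\infty$ inside $K'$.
\begin{enumerate}
\item[$(i)$] $Y(E/L)$ is a cyclic $\Z_3[\Gal(L/K_\infty)]$-module, and it has $\Z_3(\chi^{-1})$ as a quotient.
\item[$(ii)$] If a character $\nu$ of $\Gal(L/K)$ occurs in $Y(E/L)\otimes\overline{\Q}_3$, then $g'$ vanishes at the character $\langle\psi\rangle\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E(K')[3]=0$, and classes in $R(E/L)$ are everywhere unramified. So restriction embeds $R(E/L)$ in $H^1_\ur(K',E[3^\infty])$. By Lemma \ref{tate} and the vanishing of $\X_\phi(K')$, the dual of the latter group is $\X'\otimes\langle\psi\rangle^{-1}$. Thus $Y(E/L)$ is a quotient of $\X'\otimes\langle\psi\rangle^{-1}$, which gives $(ii)$.

Since $\langle\psi\rangle\equiv1\pmod 3$, the group $Y(E/L)_{\Gal(L/K_\infty)}/3$ is a quotient of $\F_3[[\Ga]]/(g)$. In $\F_3[[\Ga]]=\F_3[[\gamma-1]]$, the element $\sigma-1$ is divisible by $\gamma-1$. Hence $g$ is a unit multiple of $\gamma-1$ in this ring, and the quotient has order $3$. Nakayama's lemma gives the cyclicity in $(i)$.

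Finally, $R(E/K_\infty)$ injects into $R(E/L)$. So the last assertion of $(i)$ follows from Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(b)$ and $(c)$]
By Lemma \ref{upper}$(i)$, $Y(E/K_\infty)$ is a cyclic $\Z_3$-module which surjects onto $\Z_3(\chi^{-1})$. It is therefore isomorphic to $\Z_3(\chi^{-1})$. Its characteristic ideal is generated by $\gamma-\chi(\gamma)^{-1}$, while that of $Y(E/K_\infty)^\iota$ is generated by $\gamma-\chi(\gamma)$. By \eqref{chi}, the two roots are congruent to $7$ and $4$ modulo $9$. This proves $(b)$.

For $(c)$, let $b_0\in\F_3$ be the image of $b$ in the residue field of $\Z_3[[\Ga']]$, and choose $m\in\F_3$ with $m+b_0\ne0$. Let $\zeta$ be a primitive cube root of unity. Define a character $\xi$ of $\Ga'$ by
\[ \xi(\gamma)=\zeta^m,\qquad\xi(\sigma)=1,\qquad\xi(\tau)=\zeta. \]
Let $F/K$ be the cubic extension cut out by $\xi$. It is ramified above $\ell$ and unramified outside $3\ell$. So different primes $\ell$ give different fields, and $\Gal(FK_\infty/F)\cong\Ga$.

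By Lemma \ref{upper}$(i)$, $Y(E/FK_\infty)$ is finitely generated over $\Z_3$, and the character $\chi^{-1}$ of $\Gal(FK_\infty/F)$ occurs in it. It suffices to show that $\chi$ does not occur after tensoring with $\overline{\Q}_3$. If it did, then $\chi\xi^i$ would occur as a character of $\Gal(FK_\infty/K)$ for some $i\in\{0,1,2\}$. By Lemma \ref{upper}$(ii)$, $g'$ would vanish at $\langle\psi\rangle\chi\xi^i$.

Now $(\langle\psi\rangle\chi)(\gamma)\equiv-8\equiv1\pmod9$, and $(\sigma-1)^2$ takes a value divisible by $9$ at each of these characters. For $i=0$, the value of $g'$ is therefore congruent to $1-u\equiv-3$ modulo $9$. For $i=1,2$, it is congruent to $i(m+b_0)(\zeta-1)$ modulo $(\zeta-1)^2$. In no case is it zero, and this proves $(c)$.
\end{proof}

\begin{remark}
In the example, $Y_0(E/K_\infty)$ is a submodule of $\Z_3(\chi^{-1})$ which is pseudo-isomorphic to its twist by $\iota$. Hence it is zero. So the submodule in Theorem \ref{main}$(a)$ can vanish while the fine Selmer group is infinite.
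\end{remark}

\end{document}
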